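\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ptube}{\mathbb{P}_{\mathrm{tube}}}
\newcommand{\Xmax}{X_{\mathrm{max}}}
\newcommand{\Smax}{S_{\mathrm{max}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[The tube method under sign symmetry]{The volume-of-tube method for
random fields with sign-symmetric errors}
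\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The volume-of-tube formula gives the tail of the maximum of a smooth Gaussian
field. We prove that it remains an upper bound, up to a factor $1+O(c^{-2})$ at
level $c$, when the Gaussian coefficients are replaced by independent random
signs. The index set is any closed manifold, and the variance may be
inhomogeneous. The error depends only on the dimension of the manifold and on
local derivative bounds. It does not depend on the number of signs, and no
Lindeberg-type condition is imposed, so the field may be far from Gaussian.
This extends Efron's conjecture, proved by Pinelis for a single sum, to maxima
of random fields. It follows that tube $p$-values of self-normalized fields are
valid, up to the same factor, for every sample size and every symmetric error
law. We also evaluate the ratio of the true tail to the tube formula, and
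obtain a necessary and sufficient condition for the formula to be
asymptotically exact.
\end{abstract}

\maketitle

\section{Introduction: Vertices of the cube in a tube}

Let $M$ be a $d$-dimensional closed manifold, let
$\varphi=(\varphi_1,\ldots,\varphi_n):M\to\S^{n-1}$ be a smooth immersion, and
let $\sigma$ be a smooth positive function on $M$. Consider the random field
\begin{equation}\label{X}
 X(u)=\sigma(u)\langle\varphi(u),\eps\rangle,\qquad \Xmax=\max_{u\in M}X(u),
\end{equation}
where $\eps$ is uniformly distributed on $\{-1,1\}^n$. The event
$\Xmax\ge c$ says that $\eps/\sqrt n$ lies in a spherical tube of non-constant
radius about $\varphi(M)$. Thus $\P(\Xmax\ge c)$ is the proportion of the
vertices of a cube that fall in this tube.

If $\eps$ is replaced by $\xi\sim\mathcal N_n(0,I_n)$, counting vertices is
replaced by measuring volume. The tail is then approximated by the tube formula
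$\Ptube(c)$. See \cite{Sun,TTA} for constant variance, and Kuriki, Takemura and
Taylor \cite{KTT} for inhomogeneous variance. Our aim is to show that this
Gaussian formula also controls \eqref{X}:
\begin{equation}\label{aim}
 \P(\Xmax\ge c)\le\Bigl(1+\frac{C}{c^2}\Bigr)\Ptube(c),\qquad c\ge c_0,
\end{equation}
with $C$ and $c_0$ independent of $n$.

The interest of \eqref{X} is that it covers all symmetric error laws at once.
Given the observations up to sign, a self-normalized sum of independent
symmetric random fields has the form \eqref{X}, and $\P(\Xmax\ge c)$ is the
exact $p$-value of the sign-flipping test. Random field thresholds and
randomization thresholds have long been compared by simulation in brain imaging
(e.g., \cite{NH}). Inequality \eqref{aim} is a comparison between the two that
holds at every sample size.

When $M$ is one point and $\sigma=1$, the problem is classical. Efron
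\cite{Efron} conjectured that all normalized sums of random signs admit a
common tail bound that is asymptotically equivalent to the normal tail
$\bar\Phi(c)$. Pinelis \cite{Pin12} proved this with the bound
$(1+14.11/c)\bar\Phi(c)$. The best factor valid at all levels is $3.178\ldots$
\cite{BD}. When $\varphi(M)$ is a great sphere, the problem is that of
Hotelling's test under symmetry \cite{EE}, and Pinelis \cite{Pin94} bounded the
tail by $2e^3/9$ times the Gaussian one.

For general non-Gaussian fields, tail approximations have been derived in the
moderate deviation regime by Chan and Lai \cite{CL}, by Nardi, Siegmund and
Yakir \cite{NSY}, and by Chamandy, Worsley, Taylor and Gosselin \cite{CWTG}.
These works treat approximately Gaussian fields and restrict the level relative
to the sample size. Kuriki and Spodarev \cite{KS} treat spherically contoured
coefficients, for which the tube method can fail. Here no normal approximation
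is assumed. The gradient of $X$ at a point may take only two values, and the
Kac--Rice formula is not available because there are no densities.

The proof starts from the change of measure of Siegmund and Yakir
\cite{SY,NSY}, with the tilting parameter chosen as in \cite{Pin12}. Two
further facts give \eqref{aim}. First, after the change of measure the
derivatives of the field do not enter the leading term, and the next term sees
only their first two moments. They therefore need not be Gaussian. Second,
non-normality lowers the tail locally by a factor $e^{-\beta}$, where
$\beta\ge0$ is explicit, whereas for small $\beta$ all effects in the opposite
direction, including the discreteness of $\eps$, are of order $\sqrt\beta/c$.
The worst balance between the two is of order $c^{-2}$.

The results are stated in Section \ref{sec:main}. Section \ref{sec:examples}
contains examples, the last of which shows that the comparison with the
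Gaussian field can fail when the index set has corners. The proofs are
collected in Section \ref{sec:proofs}.

\section{Main Results}\label{sec:main}

\subsection{Preliminaries and notation}

We give $M$ the metric induced by $\varphi$, with volume element $\dd u$,
geodesic distance $\dist$ and covariant derivative $\nabla$. Tensors are
written in orthonormal frames. Put
\[
 \ell=\log\sigma,\qquad Q=Q_u=I_d-\nabla^2\ell+\nabla\ell\otimes\nabla\ell .
\]
Let $\eta$ be a standard Gaussian vector in the normal space of $M$ in
$\S^{n-1}$ at $u$, and let $H_u(\eta)=-\langle\eta,\nabla^2\varphi(u)\rangle$
be the second fundamental form. The tube formula is
\begin{equation}\label{tube}
 \Ptube(c)=\frac1{(2\pi)^{(d+1)/2}}\int_M\int_{c/\sigma(u)}^\infty
 \E\bigl[\det(xQ_u+H_u(\eta))\bigr]\,
 e^{-x^2(1+\|\nabla\ell(u)\|^2)/2}\,\dd x\,\dd u .
\end{equation}
This is the integral of the Jacobian computed in \cite[Section 4]{KTT}, and
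expanding the determinant gives the formula stated there in terms of curvature
tensors. For $\sigma\equiv1$ it is the expected Euler characteristic of the
Gaussian excursion set. For $d=0$ it is the Bonferroni bound.

We assume that, for some $K\ge1$,
\begin{equation}\label{A}
 |\ell|\le K,\qquad \|\nabla^j\ell\|\le K,\qquad \|\nabla^j\varphi\|\le K
 \qquad(1\le j\le5)
\end{equation}
on $M$, where the norms are Euclidean. Every pair $(\varphi,\sigma)$ satisfies
\eqref{A} for some $K$. Both \eqref{tube} and \eqref{A} are unchanged when
$\varphi$ is composed with a linear isometry $\R^n\to\R^{n'}$. In particular,
\eqref{A} does not restrict the position of $\varphi(M)$ relative to the
coordinate axes.

\subsection{The tube formula as an upper bound}

\begin{theorem}\label{thm:upper}
There are constants $C$ and $c_0$, depending only on $d$ and $K$, such that for
every $n$ and every $(M,\varphi,\sigma)$ satisfying \eqref{A},
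\[
 \P(\Xmax\ge c)\le\Bigl(1+\frac C{c^2}\Bigr)\Ptube(c)
 \qquad\text{for all }c\ge c_0 .
\]
\end{theorem}

No bound on the volume or the global critical radius of $M$ is needed, and
nothing is assumed about the set where $\sigma$ is maximal.

\subsection{Ratio of the tail probability to the tube formula}

Let $b(u)=c\,\varphi(u)/\sigma(u)\in\R^n$, and define
\begin{equation}\label{beta}
 \beta(u)=\sum_{i=1}^n\Bigl(\frac{b_i(u)^2}2-\log\cosh b_i(u)\Bigr)\ge0,
 \qquad
 \rho(c)=\int_M e^{-\beta(u)}\mu_c(\dd u)\le1 .
\end{equation}
Here $\mu_c$ is the probability measure on $M$ with density proportional to
\[
 \sigma(u)^{1-d}\,|\det Q_u|^{1/2}\,e^{-c^2/2\sigma(u)^2}.
\]
It is the uniform distribution when $\sigma$ is constant. For a lower bound we
must exclude simultaneous peaks at distant points, so we add the global
condition
\begin{equation}\label{B}
 \Vol(M)\le K,\qquad
 \|\varphi(u)-\varphi(s)\|\ge K^{-1}\min\{\dist(u,s),1\}\quad(u,s\in M).
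\end{equation}
Every embedding satisfies \eqref{B} for some $K$.

\begin{theorem}\label{thm:ratio}
Under \eqref{A} and \eqref{B}, for $c\ge c_0$,
\begin{equation}\label{ratio}
 \frac{\P(\Xmax\ge c)}{\Ptube(c)}
 =\rho(c)+O\biggl(\frac{\sqrt{1-\rho(c)}}{c}+\frac1{c^2}\biggr),
\end{equation}
where $c_0$ and the implied constant depend only on $d$ and $K$. The upper
bound in \eqref{ratio} holds under \eqref{A} alone.
\end{theorem}

\begin{remark}[Condition for exactness]
The quantity $\beta$ is comparable to $\sum_i\min\{b_i^2,b_i^4\}$, and it is
equivalent to $\sum_i b_i^4/12$ when all $b_i$ are small. Consider any sequence
of fields satisfying \eqref{A} and \eqref{B} with fixed $d$ and $K$, and levels
$c\to\infty$. Then the ratio \eqref{ratio} tends to $1$ if and only if
$c^4\sum_i\varphi_i(u)^4\to0$ in $\mu_c$-probability.
\end{remark}

\begin{corollary}[Comparison with the Gaussian field]\label{cor:gauss}
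Under \eqref{A} and \eqref{B}, there are $C$ and $c_0$, depending only on $d$
and $K$, such that for $c\ge c_0$ and $\xi\sim\mathcal N_n(0,I_n)$,
\[
 \P(\Xmax\ge c)\le\Bigl(1+\frac C{c^2}\Bigr)\,
 \P\Bigl(\max_{u\in M}\sigma(u)\langle\varphi(u),\xi\rangle\ge c\Bigr).
\]
\end{corollary}

\subsection{Tests under symmetric errors}

Let $Y_1,\ldots,Y_n$ be smooth random functions on $M$ whose joint law is
unchanged when any one of them changes sign. This holds if they are independent
and symmetric. They need not be identically distributed or have any moments.
Put
\[
 S(u)=\frac{\sum_iY_i(u)}{(\sum_iY_i(u)^2)^{1/2}},\qquad
 \Smax=\max_{u\in M}S(u).
\]
The one-sample $t$-field is the increasing function
$\sqrt{n-1}\,S/\sqrt{n-S^2}$ of $S$. Let $\mathcal A_K$ be the observable event
that $Y=(Y_1,\ldots,Y_n)$ vanishes nowhere and that $\varphi=Y/\|Y\|$ is an
immersion satisfying \eqref{A} with $\sigma\equiv1$. On this event, compute
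$\Ptube$ from $\varphi$.

\begin{corollary}\label{cor:test}
With $C$ and $c_0$ as in Theorem \ref{thm:upper}, for every $n$ and every
$\alpha\in(0,1)$,
\[
 \P\Bigl(\mathcal A_K,\ \ \Smax\ge c_0,\ \
 \bigl(1+C\Smax^{-2}\bigr)\Ptube(\Smax)\le\alpha\Bigr)\le\alpha .
\]
\end{corollary}

\begin{remark}
Our proof does not give numerically useful values of $C$ and $c_0$. The order
$c^{-2}$ in Theorem \ref{thm:upper} is optimal for $d=0$
(Section \ref{sub:point}). We do not know whether it is optimal for $d\ge1$.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Trigonometric polynomials with random signs}

Let $M=\R/2\pi\mathbb Z$, $\sigma\equiv1$ and
$\varphi(t)=k^{-1/2}(\cos jt,\sin jt)_{1\le j\le k}$. The curve has constant
squared speed $(k+1)(2k+1)/6\ge k^2/3$. Hence
$\|\nabla^j\varphi\|\le3^{(j-1)/2}$, and \eqref{A} holds with $K=9$ for every
$k$, although the length is unbounded. Theorem \ref{thm:upper} gives absolute
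constants $C$ and $c_0$ such that, for all $k\ge1$ and $c\ge c_0$,
\[
 \P\biggl(\max_t\frac1{\sqrt k}\sum_{j=1}^k
 (\eps_j\cos jt+\eps_{k+j}\sin jt)\ge c\biggr)
 \le\Bigl(1+\frac C{c^2}\Bigr)\sqrt{\frac{(k+1)(2k+1)}6}\;e^{-c^2/2}.
\]

\subsection{A process on a circle with inhomogeneous variance}

Write $\xi_0=k^{-1/2}(\eps_1+\cdots+\eps_k)$ and let $\eps_0$ be one more sign.
For fixed $\kappa>1$, let
\[
 X(t)=\frac{\xi_0\cos t+\eps_0\sin t}{(\cos^2t+\kappa\sin^2t)^{1/2}}.
\]
Where the variance is maximal, the derivative of $X$ is $\pm\eps_0$. Let
$c\to\infty$ with $k/c^4\to\infty$. Under $\mu_c$, the coordinate of $b$
belonging to $\eps_0$ converges in law to $G\sim\mathcal N(0,1/(\kappa-1))$,
and the other coordinates contribute $o(1)$ to $\beta$. Therefore
\[
 \rho(c)\to\E\bigl[e^{-G^2/2}\cosh G\bigr]
 =\sqrt{1-1/\kappa}\;e^{1/(2\kappa)}<1 .
\]
This agrees with a direct calculation from $\Xmax^2=\xi_0^2+\eps_0^2/\kappa$.

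\subsection{A single point: Order of the error}\label{sub:point}

Let $X=n^{-1/2}\sum_i\eps_i$, where $n=c^6$ and $c$ is an integer. The atoms of
$X$ are spaced $2/\sqrt n$ apart, and $c$ is one of them. By Stirling's
formula, an atom $x\in[c,2c]$ has mass
$\sqrt{2/(\pi n)}\exp\{-x^2/2-x^4/(12n)+O(c^{-4})\}$. Summing by the
trapezoidal rule gives
\[
 \frac{\P(X\ge c)}{\bar\Phi(c)}
 =1+\frac c{\sqrt n}-\frac{c^4}{12n}+o(c^{-2})
 =1+\frac{11}{12c^2}+o(c^{-2}).
\]

\subsection{An index set with corners}

Let $\mathcal C\subset\R^2$ be the cone of half-angle $\pi/8$ about the first
axis, and let $\Pi$ be the metric projection onto $\mathcal C$. For $\kappa>1$,
consider the field $x_0\xi_0+\langle x,\xi'\rangle$ on
\[
 \{(x_0,x)\in[0,\infty)\times\mathcal C\mid x_0^2+\kappa\|x\|^2=1\}.
\]
This is a field with smooth variance on a spherical triangle. When its maximum
is positive, it equals $\{(\xi_0)_+^2+\|\Pi\xi'\|^2/\kappa\}^{1/2}$. Let
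$\xi_0$ be standard normal, and let $\xi'$ be either a standard Gaussian vector
or a pair of signs, independent of $\xi_0$. By dominated convergence, the tail
is asymptotic to $\bar\Phi(c)\,\E\exp(\|\Pi\xi'\|^2/2\kappa)$.

Now $\E\|\Pi\xi'\|^2$ equals $3/4$ in the Gaussian case and
$(1+2^{-1/2})/2>3/4$ for signs. For large $\kappa$, the ratio of the second
tail to the first therefore tends to a limit greater than $1$. At each level,
$\xi_0$ can be approximated by a normalized sum of sufficiently many signs.
Thus Corollary \ref{cor:gauss} does not extend to manifolds with corners, even
with $1+o(1)$ in place of $1+C/c^2$.

\section{Proofs}\label{sec:proofs}

\subsection{Notation}

We assume \eqref{A} throughout. The letter $C$ and all implied constants depend
only on $d$ and $K$, and $c$ exceeds a constant of the same kind. Put
\begin{gather*}
 a(u)=\frac c{\sigma(u)}\asymp c,\qquad V=\frac{a^2}2,\qquad
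 \gamma=\frac{\nabla V}c=-\frac{c\,\nabla\ell}{\sigma^2},\\
 W=c^{d-1}\int_Me^{-V}\dd u,\qquad \Lambda=c^{1/10}.
\end{gather*}
A quantity is called \emph{negligible} if it is $O(c^{-j}W)$ for each fixed
$j$. Geodesic balls are denoted by $B(u,\cdot)$.

Since its second fundamental form is bounded, $M$ is a graph over its tangent
space at $u$ on a ball of fixed radius. That is, there are $r=r(d,K)\in(0,1)$
and charts $\pi_u:\{h\in T_uM\mid\|h\|<2r\}\to M$ with $\pi_u(0)=u$ such that
$\varphi(\pi_uh)-\varphi(u)-h$ is orthogonal to $T_uM$. In these charts the
derivatives of $\varphi$ and $\ell$ up to order five are $O(1)$, the metric is
$I_d+O(\|h\|^2)$, and
\[
 \|h-h'\|\le\dist(\pi_uh,\pi_uh')\le2\|h-h'\|.
\]
For $r'\le r$, the image of $\{\|h\|<r'\}$ contains $B(u,r')$. At $h=0$, the
first and second partial derivatives agree with the covariant ones.

\subsection{Another form of the tube formula}

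\begin{lemma}\label{lem:local}
We have
\[
 \int_Me^{\|\gamma\|/2}e^{-V}\dd u\le C\int_Me^{-V}\dd u,\qquad
 \int_{\{Q\not\succeq\frac34I_d\}}e^{-V}\dd u\le Ce^{-c^2/C}\int_Me^{-V}\dd u .
\]
\end{lemma}

\begin{proof}
We have $V(\pi_uh)\le V(u)+c\langle\gamma(u),h\rangle+Cc^2\|h\|^2$. On the ball
of radius $1/(2c)$ centered at $-\gamma/(c\|\gamma\|)$ (at $0$ if $\gamma=0$),
this is at most $V(u)-\|\gamma(u)\|/2+C$. Hence
\[
 e^{\|\gamma(u)\|/2}e^{-V(u)}\le Cc^d\int_{B(u,3/c)}e^{-V(s)}\dd s .
\]
Integrating in $u$ and using $\Vol B(s,3/c)\le Cc^{-d}$ gives the first bound.

If $Q_u\not\succeq\frac34I_d$, there is a unit vector $e$ with
$\nabla^2\ell[e,e]>1/4$ and $\langle\nabla\ell,e\rangle\ge0$ at $u$. For a
small constant $\delta>0$, Taylor's formula gives
$\ell(\pi_u(\delta e))\ge\ell(u)+\delta^2/16$. So $V\le V(u)-c^2/C$ on a subset
of $B(u,r)$ of volume at least $1/C$. Thus
$e^{-V(u)}\le Ce^{-c^2/C}\int_{B(u,r)}e^{-V}$, and we integrate in $u$ as
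before.
\end{proof}

Fix a smooth function $\vartheta$ from symmetric matrices to $[0,1]$ that
equals $1$ on $\{Q\succeq\frac34I_d\}$ and is supported in
$\{Q\succeq\frac12I_d\}$. Define
\[
 m(u)=(2\pi)^{-(d+1)/2}\,\vartheta(Q_u)\,(\det Q_u)^{1/2}\,a(u)^{d-1}e^{-V(u)} .
\]
For $0\le\tau\le1$, let $Q_\tau=(1-\tau)I_d+\tau Q$ and
$V_\tau=V(1+\tau\|\nabla\ell\|^2)$. Differentiation gives
\begin{equation}\label{gradV}
 \nabla V_\tau=-a^2Q_\tau\nabla\ell .
\end{equation}
Let $U$ be a vector field supported in $\{Q\succeq\frac12I_d\}$ with
$\|U\|+\|\nabla U\|\le C$. By \eqref{gradV} and integration by parts,
\begin{equation}\label{ibp}
 c^{d-1}\!\int_M\langle U,\nabla\ell\rangle e^{-V_\tau}\dd u
 =-c^{d-1}\!\int_M\dv\bigl(a^{-2}Q_\tau^{-1}U\bigr)e^{-V_\tau}\dd u=O(c^{-2}W).
\end{equation}

\begin{lemma}\label{lem:tube}
We have $\int_Mm\,\dd u\asymp W$ and $\Ptube(c)=\int_Mm\,\dd u+O(c^{-2}W)$.
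\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:local}. For the second, write
\[
 I(\tau)=\int_Mm\,(\det Q_\tau)^{1/2}e^{-\tau V\|\nabla\ell\|^2}\dd u
 =c^{d-1}\int_Mf_\tau e^{-V_\tau}\dd u,
\]
where $f_\tau$ is bounded in $C^2$ and supported in $\{Q\succeq\frac12I_d\}$.
The entries of $H_u(\eta)$ are centered Gaussian variables with bounded
variance. Hence the expectation in \eqref{tube} is $x^d\det Q+O(x^{d-2})$.
Since $\|\nabla\ell\|\asymp\|\gamma\|/c$, the inner integral in \eqref{tube} is
\[
 a^{d-1}e^{-V_1}\bigl\{\det Q+O\bigl((1+\|\gamma\|^2)/c^2\bigr)\bigr\}.
\]
By Lemma \ref{lem:local}, $\Ptube(c)=I(1)+O(c^{-2}W)$. Next,
\[
 2I'(\tau)=c^{d-1}\int_Mf_\tau\Bigl\{\tr\bigl(Q_\tau^{-1}
 (\nabla\ell\otimes\nabla\ell-\nabla^2\ell)\bigr)
 -a^2\|\nabla\ell\|^2\Bigr\}e^{-V_\tau}\dd u .
\]
Add $c^{d-1}\int_M\dv(f_\tau e^{-V_\tau}Q_\tau^{-1}\nabla\ell)\,\dd u=0$ and
use \eqref{gradV}. The terms containing $\nabla^2\ell$ and $a^2$ cancel. What
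remains is the left side of \eqref{ibp} with
$U=f_\tau Q_\tau^{-1}\nabla\ell+\dv(f_\tau Q_\tau^{-1})$. Thus
$I'(\tau)=O(c^{-2}W)$, and $I(0)=\int_Mm\,\dd u$.
\end{proof}

\subsection{Change of measure}

Let $D(s)=\langle\eps,b(s)\rangle-\|b(s)\|^2$, so that $X(s)\ge c$ if and only
if $D(s)\ge0$. For each value of $\eps$, choose a maximizer $s^*$ of $D$, and
put
\[
 Z(s)=\int_{B(s,\Lambda^2/c)}e^{D(u)}\dd u,\qquad
 F_u=\frac{\1\{D(s^*)\ge0,\ \dist(u,s^*)<\Lambda^2/c\}}{Z(s^*)} .
\]
Then $\1\{\Xmax\ge c\}=\int_Me^{D(u)}F_u\,\dd u$. Let $\P_u$ be the law under
which the $\eps_i$ are independent signs with means $\tanh b_i(u)$. Its density
with respect to $\P$ is
$e^{\langle\eps,b(u)\rangle}/\prod_i\cosh b_i(u)=e^{D(u)+V(u)+\beta(u)}$. This
gives the representation of Siegmund and Yakir \cite{SY} in the form
\begin{equation}\label{SY}
 \P(\Xmax\ge c)=\int_Me^{-V(u)-\beta(u)}\,\E_u[F_u]\,\dd u .
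\end{equation}

Fix $u$, and write $a,b,\beta,\gamma$ for the values at $u$. Put $z=\eps-b$ and
$v=\varphi/\sigma$. In the chart at $u$,
\[
 D(\pi_uh)=c^2f(h)+c\,\zeta(h),
\]
where
\[
 f(h)=\langle v(u)-v(\pi_uh),v(\pi_uh)\rangle,\qquad
 \zeta(h)=\langle z,v(\pi_uh)\rangle .
\]
Derivatives of $f$ and $\zeta$ are taken in the coordinates $h$. Let
\[
 R=\max_{1\le j\le4}\ \sup_{\|h\|\le r}\|\nabla^j\zeta(h)\|,\qquad
 \beta_*=\sum_i\min\{b_i^2,b_i^4\}\asymp\beta .
\]
Since $|x-\tanh x|\le\min\{|x|,|x|^3\}$, we have $\|\E_uz\|^2\le\beta_*$. By
Hoeffding's lemma, $\langle z-\E_uz,e\rangle$ is sub-Gaussian with parameter
$\|e\|$ for every $e\in\R^n$. The derivatives of $v\circ\pi_u$ up to order four
are bounded and Lipschitz. Hence Dudley's inequality
\cite[Section 8.1]{Ver} gives
\begin{equation}\label{tailR}
 \P_u\bigl(R>C(1+\sqrt\beta)+x\bigr)\le Ce^{-x^2/C},\qquad x\ge0 .
\end{equation}

We call $u$ \emph{regular} if $Q_u\succeq\frac34I_d$, $\|\gamma\|\le\Lambda$
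and $\beta\le\Lambda$. By Lemma \ref{lem:local}, the integral of $e^{-V-\beta}$
over the other points is negligible. At a regular point, \eqref{tailR} gives
$\P_u(R>\Lambda)\le Ce^{-\Lambda^2/C}$.

\begin{lemma}\label{lem:crude}
Up to a negligible term,
\[
 \P(\Xmax\ge c)=\int_{\{u\ \mathrm{regular}\}}
 e^{-V-\beta}\,\E_u[F_u;R\le\Lambda]\,\dd u .
\]
\end{lemma}

\begin{proof}
The gradient of $D\circ\pi_u$ on $\{\|h\|\le r\}$ is at most $Cc^2+cR$. If
$F_u\ne0$, then $D\ge-C-R/c$ on the coordinate ball of radius $c^{-2}$ about
$s^*$. Hence $F_u\le Cc^{2d}e^{R/c}$. Since $\beta\le V\le Cc^2$,
\eqref{tailR} gives $\E_u[F_u^2]\le Cc^{4d}$ for all $u$. The claim follows
from \eqref{SY}, the two bounds preceding the lemma, and the Cauchy--Schwarz
inequality.
\end{proof}

\subsection{Laplace approximation at a peak}

Let $u$ be regular and put $A=\sigma(u)^{-2}Q_u$, so that $A$ and $A^{-1}$ are
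bounded. From $\|v\|=e^{-\ell}$ and
$\langle\nabla v,\nabla v\rangle=e^{-2\ell}(I_d+\nabla\ell\otimes\nabla\ell)$
we obtain $f(0)=0$, $\nabla f(0)=-\gamma/c$ and
\[
 -\nabla^2f(0)=\sigma^{-2}(I_d-\nabla^2\ell+3\nabla\ell\otimes\nabla\ell)
 =A+O(\|\gamma\|^2/c^2).
\]
Let $T=\nabla^3f(0)$. As a tensor field in $u$, $\sigma^2T$ is a universal
polynomial in the covariant derivatives of $\varphi$ and $\ell$ up to order
three. So $T$ and its covariant derivative are bounded. Put
\begin{gather*}
 y=D(u),\qquad
 J=(J_1,J_2,J_3)=\bigl(\nabla\zeta(0),\nabla^2\zeta(0),\nabla^3\zeta(0)\bigr),\\
 N=(1+\|\gamma\|^2+\|J\|^2)^{1/2},\qquad w_0=A^{-1}(J_1-\gamma),
\end{gather*}
and define the following polynomials in $(\gamma,J)$:
\begin{gather*}
 \psi_0=\tfrac12A[w_0,w_0],\qquad
 \psi_1=\tfrac12J_2[w_0,w_0]+\tfrac16T[w_0,w_0,w_0],\\
 L=-\tfrac12\tr\bigl(A^{-1}(J_2+T[w_0])\bigr).
\end{gather*}

\begin{lemma}\label{lem:laplace}
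There is $r_1=r_1(d,K)\in(0,r)$ with the following property. If $u$ is regular
and $R\le\Lambda$, then $D$ has a unique maximizer $\hat s$ on
$\pi_u(\{\|h\|\le r_1\})$. It satisfies $\dist(u,\hat s)\le C\Lambda/c$ and
\begin{align}
 D(\hat s)&=y+\psi_0+\frac{\psi_1}c+O\Bigl(\frac{N^4}{c^2}\Bigr),\label{height}\\
 \frac{e^{D(\hat s)}}{Z(\hat s)}&=\frac{a^d(\det Q_u)^{1/2}}{(2\pi)^{d/2}}
 \Bigl\{1+\frac Lc+O\Bigl(\frac{N^2}{c^2}\Bigr)\Bigr\}.\label{mass}
\end{align}
\end{lemma}

\begin{proof}
Note that $N\le C\Lambda$. Let $\Delta(w)=D(\pi_u(w/c))-y$ for $\|w\|\le rc$.
Then $\Delta(0)=0$, $\nabla\Delta(0)=Aw_0$, and
\[
 \nabla^2\Delta(0)=-A+\frac{J_2}c+O\Bigl(\frac{N^2}{c^2}\Bigr),\qquad
 \nabla^3\Delta(0)=\frac Tc+O\Bigl(\frac N{c^2}\Bigr).
\]
Moreover, $\nabla^3\Delta=O(c^{-1})$ and $\nabla^4\Delta=O(c^{-2})$ everywhere.
For small $r_1$ it follows that $\nabla^2\Delta\preceq-A/2$ on
$\{\|w\|\le r_1c\}$. So $\Delta$ has a unique maximizer $\hat w$ there, and
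$\|\hat w\|\le CN$. Since $\nabla\Delta(w_0)=O(N^2/c)$, strong concavity gives
\[
 \hat w=w_0+O(N^2/c),\qquad \Delta(\hat w)=\Delta(w_0)+O(N^4/c^2).
\]
Taylor's formula for $\Delta(w_0)$ now proves \eqref{height}. It also gives
\[
 \hat A:=-\nabla^2\Delta(\hat w)=A-\frac{J_2+T[w_0]}c+O\Bigl(\frac{N^2}{c^2}\Bigr),
\]
so that $(\det\hat A)^{1/2}=(\det A)^{1/2}\{1+L/c+O(N^2/c^2)\}$.

Write $w=\hat w+e$ in the integral defining $Z(\hat s)$. The domain contains
$\{\|e\|\le\Lambda\}$ and is contained in $\{\|e\|\le\Lambda^2\}$. The volume
element is $c^{-d}\{1+O((N^2+\|e\|^2)/c^2)\}\dd e$. By strong concavity, the
part $\|e\|>\Lambda$ has relative size $O(e^{-\Lambda^2/C})$. For
$\|e\|\le\Lambda$,
\[
 \exp\{\Delta(\hat w+e)-\Delta(\hat w)\}
 =\exp\{-\tfrac12\hat A[e,e]\}
 \Bigl\{1+\tfrac16\nabla^3\Delta(\hat w)[e,e,e]
 +O\Bigl(\frac{1+\|e\|^6}{c^2}\Bigr)\Bigr\}.
\]
The cubic term is odd and integrates to zero. Therefore
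\[
 Z(\hat s)=e^{D(\hat s)}c^{-d}(2\pi)^{d/2}(\det\hat A)^{-1/2}\{1+O(N^2/c^2)\},
\]
which is \eqref{mass}.
\end{proof}

On $\{R\le\Lambda\}$, put $\hat F_u=\1\{D(\hat s)\ge0\}/Z(\hat s)$. The lemma
shows that on this event
\begin{equation}\label{FF}
 F_u=\hat F_u\,\1\{s^*=\hat s\},\qquad \hat F_u\le Cc^d .
\end{equation}
Let $\chi(x)=e^{-x}\1\{x\ge0\}$. If $|x-x'|\le\delta$, then
$e^{-2\delta}\chi(x'-\delta)\le\chi(x)\le e^{2\delta}\chi(x'+\delta)$. Hence,
for suitable constants $C_1$ and $C_2$, the polynomials
\[
 \psi_\pm=\psi_0+\frac{\psi_1}c\pm\frac{C_1N^4}{c^2},\qquad
 \Psi_\pm=1+\frac Lc\pm\frac{C_2N^4}{c^2}
\]
satisfy, on $\{R\le\Lambda\}$,
\begin{equation}\label{sandwich}
 \chi(y+\psi_-)\Psi_-\le\frac{(2\pi)^{d/2}}{a^d(\det Q_u)^{1/2}}\,\hat F_u
 \le\chi(y+\psi_+)\Psi_+ .
\end{equation}

\subsection{Overshoot of the level}

We now evaluate the expectations of the two bounds in \eqref{sandwich}. The
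variable $y$ is discrete and $J$ need not be close to Gaussian, so no local
limit theorem for $(y,J)$ is available.

Regard $J$ as a vector in $\R^q$, where $q=q(d)$. Each of its coordinates has
the form $\langle z,e\rangle$ with $\|e\|\le C$. Fix a smooth
$\omega:\R^q\to[0,1]$ that equals $1$ on the ball of radius $2$ and vanishes
outside the ball of radius $3$. Then $\omega(J/\Lambda)=1$ when $R\le\Lambda$,
and $1/2\le\Psi_\pm\le2$ when $\omega(J/\Lambda)\ne0$. Let
\[
 L_0=\tfrac12\tr\bigl(A^{-1}T[A^{-1}\gamma]\bigr)
\]
be the value of $L$ at $J=0$.

\begin{lemma}\label{lem:overshoot}
Let $u$ be regular, and let $(\psi,\Psi)$ be either $(\psi_+,\Psi_+)$ or
$(\psi_-,\Psi_-)$. Then, for an absolute constant $p\ge1$,
\[
 \E_u\bigl[\chi(y+\psi)\Psi\,\omega(J/\Lambda)\bigr]
 =\frac1{a\sqrt{2\pi}}\Bigl\{1+\frac{L_0}c+O(\mathcal E)\Bigr\},
\]
where
\[
 \mathcal E=(1+\|\gamma\|+\beta)^p\Bigl(\frac{\sqrt\beta}c+\frac1{c^2}\Bigr).
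\]
\end{lemma}

\begin{proof}
(i) \emph{Smoothing.} Let $\Omega=\min\{c^2,a/(2\sqrt{\beta_*})\}$. Then
$\Omega\ge1$ and $1/\Omega\le C(\sqrt\beta/c+c^{-2})$. Graham and Vaaler
\cite{GV} constructed continuous integrable functions
$\chi_1\le\chi\le\chi_2$ whose Fourier transforms vanish outside
$[-\Omega,\Omega]$ and which satisfy $\int(\chi_2-\chi_1)=2\pi/\Omega$. Since
$\Psi\omega\ge0$, it suffices to prove the estimate with $\chi_l$, $l=1,2$, in
place of $\chi$. We have
\begin{equation}\label{chihat}
 \widehat\chi_l(t)=\int\chi_l(x)e^{-\ii tx}\dd x=\frac1{1+\ii t}+O(1/\Omega).
\end{equation}
Put $y_0=y/a=\langle z,\varphi(u)\rangle$ and
$G_\theta(J)=e^{\ii\theta\psi/a}\Psi\,\omega(J/\Lambda)$. By Fourier inversion,
the expectation to be evaluated is
\begin{equation}\label{inversion}
 \frac1{2\pi a}\int_{|\theta|\le a\Omega}
 \widehat\chi_l(\theta/a)\,\Gamma(\theta)\,\dd\theta,
 \qquad \Gamma(\theta)=\E_u\bigl[e^{\ii\theta y_0}G_\theta(J)\bigr].
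\end{equation}

(ii) \emph{Frequencies $\Lambda\le|\theta|\le a\Omega$.} Let
$\mathcal I=\{i\mid|b_i|\le1/\Omega\}$. Then
$\sum_{i\notin\mathcal I}b_i^2\le\Omega^2\beta_*\le a^2/4$, so
$\sum_{i\in\mathcal I}\varphi_i(u)^2\ge3/4$. For $i\in\mathcal I$ we have
$|\theta\varphi_i(u)|\le1$. Hence, for $e\in\R^n$ with $\|e\|\le|\theta|/4$,
\[
 \sum_{i\in\mathcal I}\sin^2(\theta\varphi_i+e_i)
 \ge\sum_{i\in\mathcal I}\Bigl(\frac{\theta^2\varphi_i^2}4-e_i^2\Bigr)
 \ge\frac{\theta^2}8 .
\]
Now $|\E_u\exp(\ii t\eps_i)|^2=1-\sin^2t/\cosh^2b_i$, and $\cosh^2b_i\le5/2$
for $i\in\mathcal I$. It follows that
\begin{equation}\label{decay}
 \bigl|\E_u\exp(\ii\theta y_0+\ii\langle k,J\rangle)\bigr|\le e^{-\theta^2/40}
 \qquad\text{for }k\in\R^q,\ \|k\|\le|\theta|/C .
\end{equation}

On $\{\|J\|\le3\Lambda\}$, all derivatives of $\psi$ of positive order are
$O(\Lambda)$, and all derivatives of $\Psi$ are $O(1)$. Put
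$\Theta=1+|\theta|\Lambda/c$. For every $j$, the $j$th derivatives of
$G_\theta$ are then at most $C_j\Theta^j$, and so
\[
 |\widehat G_\theta(k)|\le C_j\Lambda^q(1+\|k\|/\Theta)^{-j}.
\]
Note that $\Theta\le c^3$ and
$|\theta|/\Theta\ge\frac12\min\{|\theta|,c/\Lambda\}\ge\Lambda/2$. Write
$G_\theta$ as a Fourier integral. Use \eqref{decay} for $\|k\|\le|\theta|/C$
and the trivial bound $1$ elsewhere. For $j>q$ this gives
\[
 |\Gamma(\theta)|\le C_j(\Lambda\Theta)^q\bigl(e^{-\Lambda^2/40}+\Lambda^{q-j}\bigr),
\]
which is $O(c^{-5})$ for a sufficiently large $j=j(d)$. Since
$a\Omega\le Cc^3$, these frequencies contribute $O(c^{-2})$ to the integral in
\eqref{inversion}.

(iii) \emph{Frequencies $|\theta|\le\Lambda$.} On $\{\|J\|\le3\Lambda\}$ we
have $\theta\psi/a=O(\Lambda^3/c)$, and therefore
\[
 e^{\ii\theta\psi/a}\Psi=1+\frac{P_1}c+\frac{P_2}{c^2}
 +O\Bigl(\frac{\Lambda^9}{c^3}\Bigr),\qquad
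 P_1=L+\ii\theta\sigma(u)\psi_0 .
\]
Here $P_2$ is a polynomial in $(\theta,\gamma,J)$ of degree at most six with
bounded coefficients. By \eqref{tailR} the cutoff can now be removed:
\begin{equation}\label{Gamma1}
 \Gamma(\theta)=\E_u\Bigl[e^{\ii\theta y_0}
 \Bigl(1+\frac{P_1}c+\frac{P_2}{c^2}\Bigr)\Bigr]+O\Bigl(\frac{\Lambda^9}{c^3}\Bigr).
\end{equation}

Let $\lambda=1+\ii\theta/a$. For real $x$, the point $\lambda x$ lies in the
sector $|\operatorname{Im}|\le|\operatorname{Re}|/2$. There $\cosh$ has no
zeros, and $\tanh$ and each of its derivatives are bounded. Thus
\begin{equation}\label{tanh}
 |\tanh\lambda x-\lambda x|\le C\min\{|x|,|x|^3\},\qquad
 |\tanh\lambda x|^2\le C\min\{1,x^2\}.
\end{equation}
With $\mathcal B(\lambda)=\sum_i(\lambda^2b_i^2/2-\log\cosh\lambda b_i)$, we have
$\E_ue^{\ii\theta y_0}=\exp\{-\theta^2/2-\mathcal B(\lambda)+\mathcal B(1)\}$.
By \eqref{tanh}, $|\mathcal B'|\le C\beta$ on the segment from $1$ to
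$\lambda$. Since $\beta|\theta|\le\Lambda^2\le c$,
\begin{equation}\label{cf}
 \E_ue^{\ii\theta y_0}=e^{-\theta^2/2}\{1+O(\beta|\theta|/c)\}.
\end{equation}

Let $\E^\theta$ denote integration with respect to
$e^{\ii\theta y_0}\dd\P_u/\E_ue^{\ii\theta y_0}$. This is the complex product
measure of total mass one that gives weights
$e^{\pm\lambda b_i}/(2\cosh\lambda b_i)$ to $\eps_i=\pm1$. Under it, $z_i$ has
mean $\tanh\lambda b_i-b_i$ and variance $1-\tanh^2\lambda b_i$. By
\eqref{tanh}, the mean vector and covariance matrix of $z$ are
\begin{equation}\label{moments}
 \ii\theta\varphi(u)+O(\sqrt\beta)\qquad\text{and}\qquad I_n+O(\sqrt\beta),
\end{equation}
in the Euclidean and operator norms, respectively. The joint cumulants of $J$
of orders two to six are $O(1)$, because the cumulants of each $\eps_i$ are
bounded and
$\sum_i|e_i^{(1)}\cdots e_i^{(j)}|\le\|e^{(1)}\|\cdots\|e^{(j)}\|$ for
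$j\ge2$. With $\Xi=1+|\theta|+\|\gamma\|+\beta$, it follows that
$\E^\theta P_2=O(\Xi^6)$.

Since $P_1$ has degree at most two in $J$, $\E^\theta P_1$ depends only on the
moments \eqref{moments}. Dropping the two $O(\sqrt\beta)$ terms changes it by
$O(\Xi^2\sqrt\beta)$. After they are dropped, the expectation of $L$ is $L_0$
plus a multiple of $\theta$. The mean of $J_1$ becomes
\[
 \ii\theta\langle\varphi,\nabla v\rangle=\ii\theta\,\nabla(1/\sigma)
 =O(|\theta|\,\|\gamma\|/c),
\]
so the expectation of $\psi_0$ is an even polynomial in $\theta$ plus
$O(|\theta|\,\|\gamma\|^2/c)$. Consequently
\[
 \E^\theta P_1=L_0+P_{\mathrm{odd}}(\theta)+O\bigl(\Xi^4(\sqrt\beta+c^{-1})\bigr),
\]
where $P_{\mathrm{odd}}$ is an odd polynomial with
$P_{\mathrm{odd}}(\theta)=O(\Xi^3)$. Together with \eqref{Gamma1} and
\eqref{cf}, this gives
\[
 \Gamma(\theta)=e^{-\theta^2/2}\Bigl\{1+\frac{L_0+P_{\mathrm{odd}}(\theta)}c
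 +O\bigl((1+|\theta|)^p\mathcal E\bigr)\Bigr\}+O\Bigl(\frac{\Lambda^9}{c^3}\Bigr).
\]
By \eqref{chihat},
$\widehat\chi_l(\theta/a)=1-\ii\theta/a+O(\theta^2/c^2+1/\Omega)$. Multiply the
two expansions and integrate over $|\theta|\le\Lambda$. The odd terms vanish,
and $\Lambda^{10}/c^3=c^{-2}$. The result is
$\sqrt{2\pi}\{1+L_0/c+O(\mathcal E)\}$. With (ii) and \eqref{inversion}, this
proves the lemma.
\end{proof}

Combining \eqref{sandwich}, Lemma \ref{lem:overshoot} and
$\P_u(R>\Lambda)\le Ce^{-\Lambda^2/C}$, we obtain, for regular $u$,
\begin{equation}\label{pointwise}
 e^{-V(u)}\,\E_u[\hat F_u;R\le\Lambda]
 =m(u)\Bigl\{1+\frac{L_0}c+O(\mathcal E)\Bigr\}.
\end{equation}

\subsection{Tail probability of the maximum}

\begin{proof}[Proof of Theorems \ref{thm:upper} and \ref{thm:ratio}]
Let
\[
 \hat P=\int_{\{u\ \mathrm{regular}\}}
 e^{-V-\beta}\,\E_u[\hat F_u;R\le\Lambda]\,\dd u .
\]
Insert \eqref{pointwise}. The function $L_0$ is defined on the whole support of
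$m$, so the integral can be extended to $M$ at negligible cost. Write
$g=1-e^{-\beta}$. We have $|L_0|\le C\|\gamma\|$, $g\le\sqrt g$ and
$e^{-\beta}(1+\beta)^p\sqrt\beta\le C\sqrt g$. Therefore, up to a negligible
term,
\[
 \hat P=\int_Mme^{-\beta}\dd u+\int_Mm\,\frac{L_0}c\,\dd u
 +O\biggl(\int_Mm\,(1+\|\gamma\|)^p
 \Bigl(\frac{\sqrt g}c+\frac1{c^2}\Bigr)\dd u\biggr).
\]

On $\{Q\succeq\frac34I_d\}$, $m$ is proportional to the density of $\mu_c$. By
Lemmas \ref{lem:local} and \ref{lem:tube}, the first term is
$\rho(c)\Ptube(c)+O(c^{-2}W)$. Since $L_0/c$ is linear in
$\gamma/c=-\sigma^{-2}\nabla\ell$, the second term has the form \eqref{ibp}
with $\tau=0$, and is $O(c^{-2}W)$. For the third term, we use the
Cauchy--Schwarz inequality with
\[
 \int_Mm\,(1+\|\gamma\|)^{2p}\,\dd u\le CW,\qquad
 \int_Mm\,g\,\dd u\le CW(1-\rho(c)).
\]
As $\Ptube(c)\asymp W$, we conclude that
\begin{equation}\label{Phat}
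 \frac{\hat P}{\Ptube(c)}
 =\rho(c)+O\biggl(\frac{\sqrt{1-\rho(c)}}c+\frac1{c^2}\biggr).
\end{equation}

By Lemma \ref{lem:crude} and \eqref{FF}, $\P(\Xmax\ge c)\le\hat P$ up to a
negligible term. This is the upper bound in \eqref{ratio}, and \eqref{B} has
not been used. Theorem \ref{thm:upper} follows, because
\[
 \rho+\frac{C\sqrt{1-\rho}}c\le1+\frac{C^2}{4c^2}\qquad(0\le\rho\le1).
\]

Now assume \eqref{B}. For the lower bound it remains to show that
\begin{equation}\label{second}
 c^d\int_{\{u\ \mathrm{regular}\}}e^{-V}\,
 \P_u\bigl(R\le\Lambda,\ D(\hat s)\ge0,\ s^*\ne\hat s\bigr)\,\dd u
\end{equation}
is negligible. Let $a_0=\min_Ma$ and $\delta=r_1^2/(4K^2)$. Integrating over a
ball of radius $1/c$ about a minimizer of $V$ gives
$\int_Me^{-V}\ge c^{-d}e^{-a_0^2/2}/C$. Since $\Vol(M)\le K$, the points with
$a(u)>(1+\delta)a_0$ make a negligible contribution.

Let $a(u)\le(1+\delta)a_0$. On the event in \eqref{second}, we have
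$D(s^*)\ge0$ and $\dist(u,s^*)\ge r_1$. By \eqref{B},
$\langle\varphi(u),\varphi(s^*)\rangle\le1-2\delta$. Hence
\[
 \langle z,\varphi(s^*)\rangle
 \ge a(s^*)-a(u)\langle\varphi(u),\varphi(s^*)\rangle\ge\delta a_0 .
\]
The volume bound implies that $M$ is covered by $O(1)$ of our charts, so
\eqref{tailR} also holds with $\max_s\langle z,\varphi(s)\rangle$ in place of
$R$. As $\beta\le\Lambda$, the probability in \eqref{second} is at most
$Ce^{-c^2/C}$. Thus \eqref{second} is negligible, and \eqref{ratio} follows
from \eqref{Phat}.
\end{proof}

\subsection{Gaussian and self-normalized fields}

\begin{proof}[Proof of Corollary \ref{cor:gauss}]
Fix $c$, and apply Theorem \ref{thm:ratio} to
$k^{-1/2}(\varphi,\ldots,\varphi):M\to\S^{nk-1}$. The constant $K$ and the tube
formula are unchanged, and $\beta\le a^4/(12k)$. Let $k\to\infty$. Then
$\rho(c)\to1$. By the central limit theorem in $\R^n$, the maximum converges in
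law to the Gaussian maximum, which has no atom at $c>0$ because it is
positively homogeneous in $\xi$. Hence the Gaussian tail is
$\{1+O(c^{-2})\}\Ptube(c)$, and Theorem \ref{thm:upper} gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:test}]
Replace $Y_i$ by $\eps_iY_i$, with $\eps$ independent of $Y$. This preserves
the law of the data. It acts on $\varphi$ by a linear isometry, so it changes
neither $\mathcal A_K$ nor $\Ptube$. Given $Y$, the new statistic $\Smax$ is
the maximum of the field \eqref{X} with $\sigma\equiv1$. Let
$\bar F(c)=\P(\Smax\ge c\mid Y)$. By Theorem \ref{thm:upper}, the event in the
corollary implies $\bar F(\Smax)\le\alpha$. The latter event has conditional
probability at most $\alpha$.
\end{proof}

\end{document}
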